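\documentclass[a4paper,twoside,11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[T1]{fontenc}

\newtheorem{The}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Pro}[Lem]{Proposition}

\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\A}{\mathbf A}
\newcommand{\cO}{\mathcal O}
\newcommand{\gn}{\mathfrak n}
\newcommand{\gp}{\mathfrak p}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\orb}{orb}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\ini}{in}

\title[The Nash problem and toric normalization]{The Nash problem for quasi-ordinary singularities and for varieties with toric normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in characteristic zero, the Nash map is bijective for quasi-ordinary singularities of any embedding dimension. More generally, the Nash map of a pair $(X,B)$ is bijective if the normalization of $X$ is locally toric and $B$ is any nowhere dense closed subset. A version of this theorem holds in every characteristic. It applies to tame covers of smooth varieties branched along simple normal crossing divisors. Examples in dimension three show that neither ``tame'' nor ``simple'' can be omitted.
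\end{abstract}

\maketitle

\section*{Introduction}

Nash \cite{Nash} attached an essential divisor to each maximal family of arcs through the singular locus of a variety $X$. The resulting {\em Nash map} is injective, and he asked whether it is bijective. In characteristic zero this is so for surfaces, by a theorem of Fern\'andez de Bobadilla and Pe Pereira \cite{FP}, and de Fernex and Docampo \cite{dFD} proved that in any dimension the image contains the terminal valuations. Counterexamples were found by Ishii and Koll\'ar \cite{IK} in dimension four, and by de Fernex \cite{dF} and Johnson and Koll\'ar \cite{JK} in dimension three.

Several positive results in arbitrary dimension come from torus actions. Ishii and Koll\'ar settled the case of normal toric varieties. Ishii \cite{I1} treated {\em pretoric} varieties, for which the normalization $\nu:\bar X\to X$ is toric and $\nu^{-1}(\Sing X)$ is invariant under the torus. In \cite{I2} she solved the local problem, about arcs through one point, for toric and analytically pretoric singularities. Petrov \cite{Pe} solved the problem for pairs $(X,B)$ with $X$ toric and $B\supset \Sing X$ invariant; see also \cite{I3}. Gonz\'alez P\'erez \cite{GP2} proved that the Nash map is bijective for reduced germs of quasi-ordinary hypersurfaces. More recently Bourqui, Langlois and Mourtada \cite{BLM} obtained bijectivity for normal varieties with a torus action of complexity one which are non-rational or toroidal.

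In \cite{GP2} the hypersurface hypothesis gives, through Lipman's description of the singular locus, the invariance of $\nu^{-1}(\Sing X)$. That paper ends with the conjecture that this invariance holds for all analytically pretoric germs. The conjecture is false: for a quasi-ordinary germ with smooth normalization, $\nu^{-1}(\Sing X)$ can be any closed subset of a hyperplane (Proposition \ref{arbitrary}).

The aim of this paper is to solve the Nash problem with no invariance hypothesis. Our main result, Theorem \ref{main}, states that {\em in characteristic zero, if the normalization of $X$ is locally toric, then the Nash map of $(X,B)$ is bijective for every nowhere dense closed subset $B$}. The scheme $X$ may be a variety or an algebroid germ, and may be reducible. The set $B$ need not be invariant and need not contain $\Sing X$. The theorem also describes the Nash components. It remains true in positive characteristic if essential divisors are tested on all regular birational models, proper or not.

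It follows that the Nash map is bijective for all quasi-ordinary and toric quasi-ordinary germs, and for finite covers of smooth varieties branched along a simple normal crossing divisor (Theorem \ref{qo}). For quasi-ordinary germs we list the Nash components in Corollary \ref{count}.

When $B$ is not invariant, the orders of the monomials along an arc do not determine whether its origin lies in $B$, so the usual comparison of lattice vectors is not enough. We show instead that any specialization of arcs gives a decomposition of the order vector of the special arc, and that the origins still specialize on the toric chart spanned by the summands (Proposition \ref{key}). For the vectors that matter this chart is regular. The idea of lifting families of arcs to a resolution comes from the work on wedges of Lejeune-Jalabert and Reguera \cite{LR,Re}. We work over arbitrary valuation rings, so that no curve selection lemma is needed.

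In the last section we examine two further extensions, and show that both fail in dimension three. There is an algebraic threefold in characteristic zero whose germs are all quasi-ordinary hypersurfaces, but whose Nash map is not bijective (Theorem \ref{nc}). In each positive characteristic there is also a wildly ramified quasi-ordinary hypersurface in $\A^4$ whose Nash map is not bijective (Theorem \ref{wild}).

\section{Arc spaces and the relative Nash problem}\label{arcs}

We fix an algebraically closed field $k$. Throughout, $X$ is a reduced, separated, excellent noetherian $k$-scheme, for instance a variety or an algebroid germ. We denote by $\nu:\bar X\to X$ its normalization and by $B\subset X$ a nowhere dense closed subset. If $Y$ is an $X$-scheme, $B_Y$ is the inverse image of $B$ in $Y$. A point $q$ of a scheme {\em generalizes} a point $q'$ if $q'\in\overline{\{q\}}$. The {\em maximal points} of a closed set are the generic points of its irreducible components.

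The arc space $X_\infty$ is a $k$-scheme whose points with values in a local $k$-algebra $A$ are the $k$-morphisms $\Spec A[[t]]\to X$ (see \cite{Vo,I2}). The projection $\pi_X:X_\infty\to X$ sends an arc $\alpha$ to its origin $\alpha(0)$. If $\beta$ generalizes $\alpha$, then $\ord_t\beta^*f\le\ord_t\alpha^*f$ for $f\in\cO_{X,\alpha(0)}$. An arc is {\em fat} if it dominates an irreducible component of $X$. A {\em Nash component} of $(X,B)$ is an irreducible component of $\pi_X^{-1}(B)$ not contained in $(\Sing X)_\infty$.

A {\em model} of $X$ is an integral regular scheme $Y$, separated and of finite type over $X$, which maps birationally to an irreducible component of $X$. A {\em divisor $E$ over $X$} is a prime divisor on a model, identified with its valuation $\val_E$. Its {\em center} on a model, if it exists, is the point whose local ring is dominated by $\val_E$. A non-generic point $y$ of a model defines a divisor $E_y$, obtained by blowing up $\overline{\{y\}}$ near $y$. Its valuation is the order function $\ord_y$ of the regular local ring $\cO_{Y,y}$.

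The next two lemmas are standard (compare \cite{IK,I2}). We prove them because our schemes need not be of finite type over $k$.

\begin{Lem}\label{irr}
Let $y$ be a non-generic point of a model $Y$. The set $\pi_Y^{-1}(\overline{\{y\}})$ is irreducible. Its generic point $\alpha_y$ is a fat arc with origin $y$ and order function $\ord_y$. It is the image of the arc $\alpha_e$, where $e$ is the generic point of $E_y$ on the blow-up.
\end{Lem}

{\em Proof.} We may assume that $Y=\Spec A$; let $\gp$ be the ideal of $y$. By Popescu's theorem \cite{Po}, the regular $k$-algebra $A$ is a filtered colimit of smooth $k$-algebras $A_i$. The arc space of $\Spec A_i$ is a locally trivial bundle of affine spaces. Its restriction over the integral subscheme defined by the inverse image of $\gp$ is therefore integral. The ring of $\pi_Y^{-1}(V(\gp))$ is the colimit of the corresponding domains, hence a domain.

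Write $\widehat\cO_{Y,y}=\kappa[[z_1,\dots,z_c]]$, with a coefficient field $\kappa\supset k$. The arc $z_i\mapsto a_it$, with indeterminates $a_i$, has origin $y$ and order function $\ord_y$. Since $\alpha_y$ generalizes it, $\alpha_y$ has origin $y$ and its order function is at most $\ord_y$. The opposite inequality holds for every arc with origin $y$. Thus $\alpha_y$ lifts to an arc with origin $e$ on the blow-up. Then $\alpha_y$ and the image of $\alpha_e$ generalize each other, so they are equal. $\Box$

\medskip

If $e$ is the generic point of a divisor $E$, we denote by $\alpha_E$ the image of $\alpha_e$ in $X_\infty$. This arc has order function $\val_E$, so it determines $E$. If $E$ has center $y$ on a model $Y$, then $\alpha_E$ lifts to an arc of $Y$ with origin $y$. By Lemma \ref{irr},
\begin{equation}\label{gen}
\alpha_{E_y}\ \mbox{generalizes the image of every arc of $Y$ with origin in }\overline{\{y\}}.
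\end{equation}

Let $E$ be a divisor over $X$ with center in $B$. We call $E$ a {\em Nash divisor} if $\alpha_E$ is a maximal point of $\pi_X^{-1}(B)$. We call it {\em strongly essential} if, on every model $Y$ on which it has a center, this center is a maximal point of $B_Y$. A {\em resolution} of $(X,B)$ is a proper birational morphism $Y\to X$, with $Y$ regular, which is an isomorphism over $X\setminus(B\cup\Sing X)$. The divisor $E$ is {\em essential} if its center on every resolution $Y$ is a maximal point of $B_Y$. Strongly essential divisors are essential.

\begin{Lem}\label{nash}
Every Nash divisor is strongly essential.
\end{Lem}

{\em Proof.} Let $y$ be the center of a Nash divisor $E$ on a model $Y$, and let $y'\in B_Y$ generalize $y$. By (\ref{gen}), the arc $\alpha_{E_{y'}}\in\pi_X^{-1}(B)$ generalizes $\alpha_E$. Hence these arcs are equal, $E=E_{y'}$ and $y=y'$. $\Box$

\medskip

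In characteristic zero we use the following form of resolution of singularities \cite{Te}: an integral excellent noetherian scheme receives a projective birational morphism from a regular scheme which is an isomorphism over its regular locus.

Suppose that $\bar X$ is covered by open sets having such resolutions. This holds in characteristic zero, and in any characteristic for the locally toric schemes of the next section. The generic point $\beta$ of a Nash component then lifts to one of these resolutions, by the valuative criterion of properness. If $y$ is the origin of the lift, (\ref{gen}) and the maximality of $\beta$ give $\beta=\alpha_{E_y}$. Thus Nash components correspond bijectively to Nash divisors. The {\em Nash map} of $(X,B)$ is the inclusion of the set of Nash divisors in the set of essential divisors. The classical case is $B=\Sing X$, and the pairs of \cite{Pe,GP2} are those with $B\supset\Sing X$.

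\section{Toric varieties and toric charts}\label{toric}

We refer to \cite{Fu} for toric geometry. Let $N$ and $M$ be dual lattices. A {\em cone} $\sigma\subset N_\R$ is always rational, polyhedral and strictly convex, but may have any dimension. Its relative interior is $\sigma^\circ$, and its {\em generators} are the primitive vectors of its edges. It is {\em regular} if its generators are part of a basis of $N$, and {\em singular} otherwise. We write $Z_\sigma=\Spec k[\sigma^\vee\cap M]$, $\chi^m$ for the monomials and $\orb(\sigma)$ for the closed orbit of $Z_\sigma$. The {\em Hilbert basis} $H_\sigma$ is the set of nonzero indecomposable elements of the monoid $\sigma\cap N$. A vector $v\in\sigma^\circ\cap N$ is {\em minimal} if $v-u\notin\sigma^\circ$ for every nonzero $u\in\sigma\cap N$.

A {\em chart} at a point $x\in\bar X$ is an integral open neighborhood $U$ of $x$ with a regular morphism $U\to Z_\sigma$ which sends $x$ into $\orb(\sigma)$. Recall that a morphism is regular if it is flat with geometrically regular fibers. We say that $\bar X$ is {\em locally toric} if every point has a chart. A regular morphism to a normal toric variety gives charts at all points, by restriction. Hence normal toric varieties, schemes smooth over them and toric germs $\Spec k[[\sigma^\vee\cap M]]$ are locally toric, as are finite disjoint unions of these.

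Fix a chart at a non-generic point $x$. For a cone $\delta\subset\sigma$ put
\[
U_\delta=U\times_{Z_\sigma}Z_\delta .
\]
By flatness, $U_\delta$ is integral, and is obtained by adjoining to $\cO_U$ the rational functions $\chi^m$ with $m\in\delta^\vee\cap M$. The morphism $U_\delta\to Z_\delta$ is regular, so $\Sing U_\delta$ is the inverse image of $\Sing Z_\delta$.

If $\delta$ is regular, then $U_\delta$ is a model. Complete the generators $n_1,\dots,n_r$ of $\delta$ to a basis of $N$, and let $t_1,\dots,t_r$ be the monomials dual to $n_1,\dots,n_r$. At any point $y\in U_\delta$ above $\orb(\delta)$ they are part of a regular system of parameters. Therefore
\begin{equation}\label{bary}
\ord_y\chi^m=\langle n_1+\dots+n_r,m\rangle\qquad(m\in M).
\end{equation}

The {\em vector} of a fat arc $\alpha$ of $U$ is the element $v\in\sigma\cap N$ such that $\ord_t\alpha^*\chi^m=\langle v,m\rangle$. If $\alpha(0)=x$, then $v\in\sigma^\circ$. The arc lifts to $U_\delta$ if $v\in\delta$, and the origin of the lift lies above $\orb(\delta)$ if $v\in\delta^\circ$. The vector of a divisor $E$ with center in $U$ is that of the lift of $\alpha_E$.

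A {\em splitting} of $v\in\sigma\cap N$ is an expression $v=h_1+\dots+h_r$ with $h_i\in H_\sigma$. Repetitions are allowed, and $r=0$ if $v=0$. The cone $\gamma=\pos(h_1,\dots,h_r)$ spanned by the summands is a {\em splitting cone} of $v$.

\begin{Lem}\label{split}
Let $v\in\sigma^\circ\cap N$ be minimal, and let $v=h_1+\dots+h_r$ be a splitting, with cone $\gamma$.
\begin{enumerate}
\item[i.] The vectors $h_1,\dots,h_r$ are distinct and are part of a basis of $N$.
\item[ii.] The fiber of $U_\gamma\to U$ over $x$ is irreducible. If $y_\gamma$ is its generic point, the divisor $E_{y_\gamma}$ has vector $v$ and does not depend on the splitting.
\end{enumerate}
\end{Lem}

{\em Proof.} Suppose that $\sum a_ih_i\in N$ with $a_i\in\R$. Let $b_i\in[0,1)$ be the fractional part of $a_i$, and put $u=\sum b_ih_i\in\sigma\cap N$. The vector $v-u=\sum(1-b_i)h_i$ belongs to $\varepsilon v+\sigma\subset\sigma^\circ$ for small $\varepsilon>0$. By minimality $u=0$, and by strict convexity all the $b_i$ vanish. So $\sum a_ih_i\in N$ implies that all the $a_i$ are integers. This gives linear independence, by scaling a relation, and proves i.

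If a proper face of $\gamma$ met $\sigma^\circ$, the sum of its generators would lie in $\sigma^\circ$, contrary to minimality. Hence $\orb(\gamma)$ is the only orbit of $Z_\gamma$ above $\orb(\sigma)$. The map $\orb(\gamma)\to\orb(\sigma)$ is a split surjection of tori, so the reduced fiber over $x$ is a torus over the residue field $\kappa(x)$. The vector of $E_{y_\gamma}$ is $v$ by (\ref{bary}).

For the last assertion we may assume $r\ge1$. Put $\rho=\pos(v)$. The reduced fiber of $U_\rho$ over $x$ is again a torus; let $y_\rho$ be its generic point. The scheme $U_\rho$ is obtained from $U_\gamma$ by adjoining the functions $(t_i/t_1)^{\pm1}$. Choose regular parameters $t_1,\dots,t_r,z_1,\dots,z_s$ at $y_\gamma$. In the residue field of $\ord_{y_\gamma}$, the classes of the $t_i/t_1$ with $i\geq 2$ and of the $z_j/t_1$ are algebraically independent over $\kappa(y_\gamma)$. So the center of this valuation on $U_\rho$ is the generic point of the fiber over $y_\gamma$, which is $y_\rho$. At this point $t_1,z_1,\dots,z_s$ are regular parameters. They have value one, and the classes of the $z_j/t_1$ are algebraically independent over $\kappa(y_\rho)$. Hence $\ord_{y_\gamma}=\ord_{y_\rho}$. $\Box$

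\medskip

We denote the divisor of Lemma \ref{split} by $E(x,v)$.

A regular cone $\delta\subset\sigma$ is {\em admissible} if each generator of $\delta$ which lies in a regular face of $\sigma$ is a generator of $\sigma$. An element of $H_\sigma$ in a regular face is a generator of that face. Thus the splitting cones of a minimal vector are admissible.

\begin{Lem}\label{extend}
Suppose that $k$ has characteristic zero and that $\delta$ is admissible. Then $U_\delta$ is an open subscheme of a projective resolution of $(X,B)$.
\end{Lem}

{\em Proof.} Consider the polyhedron in $M_\R$ defined by $\langle n,m\rangle\ge0$ for the generators $n$ of $\delta$, and $\langle e,m\rangle\ge-1$ for the generators $e$ of $\sigma$. Its recession cone is $\sigma^\vee$, so its normal fan $\Sigma$ subdivides $\sigma$. The normal cone at $0$ is $\delta$. Each ray of $\Sigma$ is spanned by one of the vectors $n$ or $e$, so by admissibility no regular face of $\sigma$ is subdivided. The projective birational morphism $Z_\Sigma\to Z_\sigma$ is therefore the blow-up of a nonzero ideal $I$ which is invertible on the regular locus.

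Let $X'$ be the regular locus of $\bar X$. The ideal $I\cO_U$ defines an effective divisor on $U\cap X'$, whose closure in $X'$ is Cartier. The ideal of this closure glues with $I\cO_U$ to an ideal on $U\cup X'$, which we extend to a coherent ideal on $\bar X$. Its blow-up is an isomorphism over $X'$. It contains $U_\delta$ as a regular open subscheme, since blowing up commutes with flat base change. We resolve it without modifying its regular locus. $\Box$

\section{Quasi-ordinary singularities: normalization and singular locus}\label{covers}

Let $(S,\Delta)$ be one of the following pairs:
\begin{enumerate}
\item[a.] a toric germ $S=\Spec k[[\sigma^\vee\cap M_0]]$, with $\sigma$ of maximal dimension, and the complement $\Delta$ of the torus;
\item[b.] a smooth variety $S$ and a simple normal crossing divisor $\Delta$.
\end{enumerate}
A {\em cover} of $(S,\Delta)$ is a finite morphism $X\to S$, \'etale over $S\setminus\Delta$, such that $X$ is reduced and each of its components dominates $S$. It is {\em tame} if $\bar X\to S$ is tamely ramified over the generic points of $\Delta$. This is automatic in characteristic zero. In case a, the germ $X$ is called {\em toric quasi-ordinary} \cite{GP1}, and {\em quasi-ordinary} if $S$ is regular.

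We use the logarithmic purity theorem (\cite[Theorem 7.6]{Il}; see also \cite{Mo}) in the following form. {\em If $X$ is a tame cover in case a, then each connected component of $\bar X$ is $S$-isomorphic to $\Spec k[[\sigma^\vee\cap M]]$, for a lattice $M$ containing $M_0$ with finite index.} For $S$ regular this is Abhyankar's lemma.

\begin{Pro}\label{loctoric}
In both cases, the normalization of a tame cover is locally toric.
\end{Pro}

{\em Proof.} Only case b remains. It suffices to find an \'etale map to a toric variety near each closed point $x\in\bar X$. Put $\cO=\cO_{\bar X,x}$. Choose regular parameters $x_1,\dots,x_d$ at the image of $x$ in $S$ whose product vanishes on $\Delta$. By case a we have $\widehat\cO=k[[\sigma^\vee\cap M]]$, where $\sigma$ is simplicial with generators $e_1,\dots,e_d$, and $x_i$ vanishes exactly on the toric prime divisor of $e_i$.

Let $P_i$ be the radical of $x_i\cO$. By excellence $P_i\widehat\cO$ is radical, so it is the ideal of that prime divisor. Hence $P_i$ is a prime of height one, and for $m\in M$ the Weil divisor $\sum\langle e_i,m\rangle[P_i]$ pulls back to the divisor of $\chi^m$. The class group of $\cO$ injects into that of $\widehat\cO$, so this Weil divisor is principal. Choose equations for a basis of $M$ and extend multiplicatively. We obtain a homomorphism $k[\sigma^\vee\cap M]\to\cO$ which sends each monomial to $\chi^m$ times a unit of $\widehat\cO$. The induced map of completions is surjective on cotangent spaces, hence surjective. It is an isomorphism because both rings are domains of dimension $d$. $\Box$

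\medskip

In \cite{GP2}, following \cite{I2}, a germ is called {\em analytically pretoric} if its ring lies between $k[[\sigma^\vee\cap M_0]]$ and $k[[\sigma^\vee\cap M]]$, where $M_0\subset M$ has finite index, the larger ring is its normalization, and $\nu$ is an isomorphism on the torus. The next result disproves the conjecture, made at the end of \cite{GP2}, that $\nu^{-1}(\Sing X)$ is then invariant.

\begin{Pro}\label{arbitrary}
Suppose that the characteristic is not two. Let $A=k[[x_1,\dots,x_d]]$ and let $C$ be a closed subset of $V(x_1)\subset\Spec A$. There is a quasi-ordinary, analytically pretoric germ $X$ with $\bar X=\Spec A$ and $\nu^{-1}(\Sing X)=C$.
\end{Pro}

{\em Proof.} Put $A_0=k[[x_1^2,x_2,\dots,x_d]]$, so that $A=A_0\oplus x_1A_0$. Choose an ideal $J\subset A_0$ containing $x_1^2$ with $V(JA)=C$, and let $X$ be the spectrum of the ring $R=A_0\oplus x_1J$. We have $R[x_1^{-2}]=A[x_1^{-1}]$. Thus $X$ is quasi-ordinary over $\Spec A_0$, is analytically pretoric, and has normalization $\Spec A$. Since $A$ is regular, $\Sing X$ is the support of $A/R$. As an $A_0$-module, $A/R\cong A_0/J$. There is exactly one point of $\Spec A$ over each point of $V(J)$, and the result follows. $\Box$

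\medskip

For instance, the cusp $C=V(x_1,x_2^2-x_3^3)$, with $d=3$, is not invariant for any toric structure on $\Spec A$, because orbit closures are normal.

\section{Specialization of arcs}\label{spec}

In this section $V$ is a valuation ring, of any rank, with fraction field $F$, maximal ideal $\gn$ and residue field $\kappa$. The reduction of $f\in V[[t]]$ is denoted by $\bar f\in\kappa[[t]]$. The first nonzero coefficient of a nonzero series $f$ is denoted by $\ini f$.

The ring $V[[t]]$ need not be normal or factorial. The next two lemmas replace these properties.

\begin{Lem}\label{normal}
Let $f\in V[[t]]$ with $\bar f\ne0$. If $g\in F[[t]]$ and $fg^n\in V[[t]]$ for all $n\ge0$, then $g\in V[[t]]$.
\end{Lem}

{\em Proof.} We argue by induction on $\ord_t\bar f-\ord_tf$. If this number is zero, $f$ is a power of $t$ times a unit and the assertion is clear. Otherwise $c=\ini f$ lies in $\gn$. The radical $\gp$ of $cV$ is prime, and $\gp V_\gp=\gp$.

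We claim that $g\in V_\gp[[t]]$. If not, write $g=g_0+g_1$ with $g_0\in V_\gp[t]$ and $a=\ini g_1\notin V_\gp$. By the binomial formula $fg_1^n\in V_\gp[[t]]$, so $ca^n\in V_\gp$ for all $n$. But $a^{-1}\in\gp$, so $a^{-n}\in cV$ for some $n$. Then $a=(ca^{n+1})(a^{-n}/c)\in V_\gp$, a contradiction.

Now reduce modulo $\gp$. The ring $V/\gp$ is a valuation ring of $V_\gp/\gp$. The order of $f$ increases, while $\bar f$ is unchanged. By induction the coefficients of $g$ lie in $V+\gp=V$. $\Box$

\medskip

Let $G=F^*/(1+\gn)$. This group contains $\kappa^*=V^*/(1+\gn)$. Let $G_+\subset G$ be the set of classes of nonzero elements of $\gn$.

\begin{Lem}\label{roots}
Suppose that $F$ is algebraically closed. To each $f\in V[[t]]$ with $\bar f\ne0$ one can attach integers $\mu_g(f)\ge0$, for $g\in G_+$, almost all zero, so that $\mu_g(f_1f_2)=\mu_g(f_1)+\mu_g(f_2)$ and
\[
\ord_t\bar f=\ord_tf+\sum_g\mu_g(f),\qquad
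\ini f=\ini\bar f\cdot\prod_g g^{\mu_g(f)}\quad\mbox{in }G.
\]
\end{Lem}

{\em Proof.} If $f$ is a polynomial, write
\[
f=c\,t^a\prod_i(t+r_i)\prod_j(1+s_jt),\qquad 0\ne r_i\in\gn,\quad s_j\in V.
\]
Since $\bar f\neq0$, the constant $c$ is a unit of $V$. Define $\mu_g(f)$ as the number of indices $i$ such that $r_i$ has class $g$. All the assertions are then clear for polynomials.

Let $n=\ord_t\bar f$. We check that $\mu_g(f)$ depends only on $f$ modulo $t^{n+1}$. Let $r\in\gn$ represent $g$, and let $b$ be a coefficient of $f(rt)$ of least value. The factorization shows that $\mu_g(f)$ is the multiplicity of $-1$ as a root of the reduction of $f(rt)/b$. The coefficient of $t^n$ in $f$ is a unit, so $b$ divides $r^n$. Adding an element of $t^{n+1}V[t]$ to $f$ therefore changes $f(rt)/b$ by a multiple of $r$, and does not change its reduction.

For a series, define $\mu_g$ by truncating at a sufficiently high order. The assertions follow from the polynomial case. $\Box$

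\begin{Pro}\label{key}
Let $\alpha$ be a fat arc of $X$, and let $\beta\in X_\infty$ generalize $\alpha$. Let $x$ be the origin of the lift of $\alpha$ to $\bar X$, let $U\to Z_\sigma$ be a chart at $x$, and let $v$ be the vector of this lift. There is a splitting cone $\gamma$ of $v$ such that $\alpha$ and $\beta$ lift to arcs $\tilde\alpha$ and $\tilde\beta$ of $U_\gamma$, and $\tilde\beta(0)$ generalizes $\tilde\alpha(0)$.
\end{Pro}

{\em Proof.} We may assume $X=\Spec R$. We have $\ker\beta^*\subset\ker\alpha^*$, and the latter is a minimal prime. So the two kernels are equal, and we may assume that $R$ is a domain on which both maps are injective.

Let $F$ be an algebraic closure of the residue field of $\beta$. Choose a valuation ring $V$ of $F$ dominating the local ring of $\overline{\{\beta\}}$ at $\alpha$. The morphism $\Spec V\to X_\infty$ gives a homomorphism $\Theta:R\to V[[t]]$. Up to extension of the coefficient fields, $\Theta$ gives $\beta^*$ over $F$, and its reduction is $\alpha^*$.

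Since $F[[t]]$ is normal, $\Theta$ extends to a map $\bar R\to F[[t]]$ on the normalization. Choose $0\ne f\in R$ with $f\bar R\subset R$. The reduction of $\Theta(f)$ is nonzero, so Lemma \ref{normal} gives $\Theta(\bar R)\subset V[[t]]$. The reduction of this extension is the lift of $\alpha$. As $V[[t]]$ is local, we obtain a local homomorphism
\[
\Theta:\cO_{\bar X,x}\longrightarrow V[[t]].
\]

For $g\in G_+$, the function $m\mapsto\mu_g(\Theta\chi^m)$ is additive and nonnegative on $\sigma^\vee\cap M$. It is thus given by a vector $v_g\in\sigma\cap N$. Almost all the $v_g$ vanish, because $\sigma^\vee\cap M$ is finitely generated. Let $w\in\sigma\cap N$ be the vector of the lift of $\beta$. By Lemma \ref{roots},
\begin{equation}\label{decomp}
v=w+\sum_gv_g,\qquad
\ini\beta^*\chi^m=\ini\alpha^*\chi^m\cdot\prod_gg^{\langle v_g,m\rangle}\quad\mbox{in }G.
\end{equation}
The second identity holds for $m\in\sigma^\vee\cap M$, and hence for all $m\in M$ by multiplicativity.

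Write $w$ and each $v_g$ as a sum of elements of $H_\sigma$. This gives a splitting of $v$ whose cone $\gamma$ contains $v$, $w$ and all the $v_g$. Both arcs lift to $U_\gamma$. Evaluation of the lifts at $t=0$ gives homomorphisms $\beta_0:A\to F$ and $\alpha_0:A\to\kappa$, where
\[
A=\cO_{\bar X,x}[\chi^m: m\in\gamma^\vee\cap M].
\]
We claim that $\beta_0$ has values in $V$ and that its reduction is $\alpha_0$. This holds on $\cO_{\bar X,x}$, so it is enough to check it on $\chi^m$ for $m\in\gamma^\vee\cap M$. The integers $\langle w,m\rangle$ and $\langle v_g,m\rangle$ are nonnegative, and (\ref{decomp}) leaves three cases.
\begin{itemize}
\item If $\langle w,m\rangle>0$, then $\beta_0(\chi^m)=0$ and $\alpha_0(\chi^m)=0$.
\item If $\langle w,m\rangle=0$ and some $\langle v_g,m\rangle$ is positive, then $\beta_0(\chi^m)=\ini\beta^*\chi^m\in\gn$ and $\alpha_0(\chi^m)=0$.
\item If all these integers vanish, then $\beta_0(\chi^m)$ is a unit of $V$ with residue $\ini\alpha^*\chi^m=\alpha_0(\chi^m)$.
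\end{itemize}
The claim gives $\ker\beta_0\subset\ker\alpha_0$, which is the assertion. $\Box$

\section{The relative Nash problem when the normalization is locally toric}

\begin{The}\label{main}
Suppose that $\bar X$ is locally toric, and let $B\subset X$ be any nowhere dense closed subset. Let $E$ be a divisor over $X$ with center in $B$, let $x$ be its center on $\bar X$, and let $U\to Z_\sigma$ be a chart at $x$. In any characteristic, the following conditions are equivalent.
\begin{enumerate}
\item[(a)] $E$ is a Nash divisor of $(X,B)$.
\item[(b)] $E$ is strongly essential.
\item[(c)] $E=E(x,v)$ for a minimal vector $v\in\sigma^\circ\cap N$, and $y_\gamma$ is a maximal point of $B_{U_\gamma}$ for every splitting cone $\gamma$ of $v$.
\end{enumerate}
In characteristic zero they are also equivalent to each of the following.
\begin{enumerate}
\item[(d)] $E$ is essential.
\item[(e)] The center of $E$ on every projective resolution $Y$ of $(X,B)$ is a maximal point of $B_Y$.
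\end{enumerate}
In particular, in characteristic zero the Nash map of $(X,B)$ is bijective.
\end{The}

{\em Proof.} Lemma \ref{nash} gives (a) $\Rightarrow$ (b), and (b) $\Rightarrow$ (d) $\Rightarrow$ (e) is clear. Let $v\in\sigma^\circ\cap N$ be the vector of $E$.

\smallskip
{\em Step 1. Condition} (b), {\em or condition} (e) {\em in characteristic zero, implies the following property.}
\begin{enumerate}
\item[$(*)$] If $\delta$ is an admissible cone containing $v$, and $y$ is the center of $E$ on $U_\delta$, then $y$ is a maximal point of $B_{U_\delta}$ and $E=E_y$.
\end{enumerate}
Assume (b). The first assertion holds by definition. Restrict to a neighborhood of $y$ on which $\overline{\{y\}}$ is regular, and blow up this subscheme. The center of $E$ on the resulting model lies in the exceptional divisor, which is irreducible and maps into $B$. By (b) the center is the generic point of that divisor, so $E=E_y$.

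Assume (e). By Lemma \ref{extend}, $U_\delta$ is open in a projective resolution $Y$, which gives the first assertion. Blow up the closure of $y$ in $Y$, and resolve the result without modifying its regular locus. Since $y\in B_Y$, we obtain a projective resolution of $(X,B)$. Over a neighborhood of $y$ it agrees with the blow-up just considered, so again $E=E_y$.

\smallskip
{\em Step 2. Property $(*)$ implies} (c).
We first prove that $v$ is minimal. If $\sigma$ is regular, apply $(*)$ to $\delta=\sigma$. By (\ref{bary}), $v$ is the sum of the generators of $\sigma$, which is minimal.

Let $\sigma$ be singular, and suppose that $v$ is not minimal. Then $v=v'+h$ with $v'\in\sigma^\circ\cap N$ and $h\in H_\sigma$. As in \cite{BGS} and \cite[Lemma 3.15]{IK}, we consider the cone $\pos(v',h)$. It has dimension at most two, so the rays through its Hilbert basis subdivide it into regular cones. Let $\delta$ be the cone of this subdivision with $v\in\delta^\circ$. Each generator of $\delta$ is equal to $h$ or lies in $\sigma^\circ$, so $\delta$ is admissible. By $(*)$ and (\ref{bary}), $v$ is the sum of the generators of $\delta$. It is not itself a generator, since $v=v'+h$. Hence $\delta$ has two generators, and one of them, say $n_1$, lies in $\sigma^\circ$.

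The toric divisor $D\subset Z_\delta$ of $n_1$ maps onto $\orb(\sigma)$. Over $\orb(\sigma)$ it is a product $\orb(\sigma)\times T\times\A^1$, where $T$ is a torus and $\orb(\delta)$ is defined by the vanishing of the last coordinate. Thus the fiber of $U_\delta$ over $x$ contains the irreducible scheme $(T\times\A^1)_{\kappa(x)}$, and the center of $E$ lies in its proper closed subset $(T\times\{0\})_{\kappa(x)}$. This fiber is contained in $B_{U_\delta}$, which contradicts $(*)$.

So $v$ is minimal, and any splitting cone $\gamma$ of $v$ is admissible. The center of $E$ on $U_\gamma$ lies in the fiber over $x$, which is irreducible by Lemma \ref{split} and is contained in $B_{U_\gamma}$. By $(*)$ this center is $y_\gamma$, it is maximal in $B_{U_\gamma}$, and $E=E_{y_\gamma}=E(x,v)$.

\smallskip
{\em Step 3. Condition} (c) {\em implies} (a).
Let $\beta\in\pi_X^{-1}(B)$ generalize $\alpha_E$, and take the splitting cone $\gamma$ of $v$ given by Proposition \ref{key}. Since $E=E_{y_\gamma}$, the lift of $\alpha_E$ to $U_\gamma$ has origin $y_\gamma$. The point $\tilde\beta(0)$ generalizes $y_\gamma$ and lies in $B_{U_\gamma}$, so it equals $y_\gamma$ by (c). By (\ref{gen}), $\alpha_E$ generalizes $\beta$. Hence $\beta=\alpha_E$. $\Box$

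\medskip

Condition (c) asks that the ideal of $B$ generate an ideal primary to the maximal ideal in finitely many explicit regular local rings. For example, let $X$ be the quadric cone $x_1x_2=x_3x_4$ and let $x$ be its vertex. There is one minimal vector $v$, with two splittings, and the points $y_\gamma$ are the generic points of the exceptional curves of the two small resolutions. Thus $E(x,v)$ is a Nash divisor if $B$ is any curve through $x$, and is not one if $B$ is a Cartier divisor through $x$.

\section{The Nash problem for quasi-ordinary singularities}

\begin{The}\label{qo}
In characteristic zero, let $X$ be a reduced quasi-ordinary or toric quasi-ordinary germ of any embedding dimension, or a cover of a smooth variety branched along a simple normal crossing divisor. Then the Nash map of $X$ is bijective, and so is the Nash map of $(X,B)$ for every nowhere dense closed subset $B$.

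In positive characteristic, if $X$ is a tame cover of one of these kinds, the Nash components of $(X,B)$ correspond bijectively to the strongly essential divisors.
\end{The}

{\em Proof.} Combine Proposition \ref{loctoric} and Theorem \ref{main}. $\Box$

\medskip

For a quasi-ordinary germ the cones are simplicial, and condition (c) simplifies. On a toric germ with cone $\sigma$, we denote by $D_h$ the toric divisor defined by a primitive vector $h\in\sigma\cap N$.

\begin{Cor}\label{count}
Let $X$ be a tame quasi-ordinary germ, and let $B\supset\Sing X$. The Nash divisors of $(X,B)$ over a component $\Spec k[[\sigma^\vee\cap M]]$ of $\bar X$ are:
\begin{enumerate}
\item[i.] the divisors $D_h$, where $h\in H_\sigma$ is not a generator of $\sigma$;
\item[ii.] the divisors $E_x$, where $x$ is a regular point of this component and a maximal point of $\nu^{-1}(B)$.
\end{enumerate}
\end{Cor}

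{\em Proof.} Let $x\in\nu^{-1}(B)$ lie above the orbit of a face $\tau$ of $\sigma$. We apply condition (c) to the natural chart with values in $Z_\tau$. If $\tau$ is regular, the only minimal vector is the sum of its generators, its only splitting cone is $\tau$, and $y_\tau=x$. This gives the divisors in ii.

Let $\tau$ be singular, let $v\in\tau^\circ\cap N$ be minimal, and let $\gamma$ be a splitting cone of $v$. Some generator $h$ of $\gamma$ is not a generator of $\tau$. Otherwise $\gamma$ would be a face of the simplicial cone $\tau$ meeting $\tau^\circ$, and $\tau=\gamma$ would be regular by Lemma \ref{split}. This vector $h\in H_\sigma$ lies in no regular face. So the corresponding divisor of $U_\gamma$, which contains $y_\gamma$, maps into $\Sing\bar X\subset\nu^{-1}(B)$. If (c) holds, $y_\gamma$ is therefore the generic point of this divisor, and $E(x,v)=D_h$.

Conversely, let $h$ be as in i, and let $\tau$ be the face with $h\in\tau^\circ$. Then $\tau$ is singular, so the center $x$ of $D_h$ lies in $\nu^{-1}(B)$. The vector $h$ is minimal in $\tau^\circ\cap N$ and its only splitting cone is $\gamma=\pos(h)$. The point $y_\gamma$ is the generic point of $D_h$, so (c) holds. $\Box$

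\section{The limits of an extension to larger categories}

We show that Theorem \ref{qo} fails for normal crossing divisors which are not simple, and for wild covers. In this section $X$ is an algebraic variety and $B=\Sing X$. The use of factoriality and discrepancies to prove that a divisor is essential is taken from \cite{dF} and \cite{JK}.

\begin{Lem}\label{discr}
Let $W\subset\A^4$ be a hypersurface $xy=f(z,u)$, with $f$ an irreducible polynomial. Suppose that the origin $o$ is an isolated singular point, resolved by successive blow-ups of isolated double points. Let $E$ be a divisor with center $o$ and discrepancy $\ell$ over $W$. Let $\xi$ be the center of $E$ on a smooth variety $Y$ birational to $W$. If $\cO_{Y,\xi}$ contains $\cO_{W,o}$, then $\dim\cO_{Y,\xi}\le\ell$.
\end{Lem}

{\em Proof.} The element $x$ is prime in $k[W]$, and $k[W][x^{-1}]=k[x^{\pm1},z,u]$. By Nagata's criterion $k[W]$ is factorial. By adjunction, the relative canonical divisor of each blow-up in the given resolution is its exceptional Cartier divisor. Hence all exceptional divisors over a neighborhood of $o$ have positive discrepancy.

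After shrinking $Y$ around $\xi$, we have a morphism $Y\to W$. Since $o$ is singular, there is an element $g/h\in\cO_{Y,\xi}\setminus\cO_{W,o}$, with $g,h$ coprime in $\cO_{W,o}$. Then $h$ vanishes on a prime divisor of $Y$ through $\xi$. So does $g$, and this divisor is therefore exceptional over $W$. Thus $K_{Y/W}$ is effective near $\xi$ and contains $\xi$ in its support. The discrepancy of $E$ over the smooth variety $Y$ is at least $\dim\cO_{Y,\xi}-1$. Adding $\val_E(K_{Y/W})\ge1$ gives the inequality. $\Box$

\begin{The}\label{nc}
In characteristic zero, put $s=1+y+z$ and let $X$ be the threefold
\[
w^3=z^2(x^2-sy^2),\qquad s\ne0.
\]
It is a finite cover of an open subset of $\A^3$ branched along a normal crossing divisor, and its algebroid germs at closed points are quasi-ordinary hypersurfaces. The Nash map of $X$ is not surjective.
\end{The}

{\em Proof.} On the \'etale cover $r^2=s$, the branch divisor is $zx_+x_-=0$, where $x_\pm=x\pm ry$. Its three components are smooth and meet transversally. This proves the first assertions.

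Let $W\subset\A^4$ be the hypersurface
\[
a^2-(1+bc+z)b^2=cz,\quad\mbox{that is,}\quad (c+b^2)(z+b^3)=a^2-b^2+b^5.
\]
The formulas $x=ca$, $y=cb$, $w=cz$ define a birational morphism from a neighborhood of the origin $o\in W$ to $X$. The point $o$ is an ordinary double point and $a^2-b^2+b^5$ is irreducible, so Lemma \ref{discr} applies to $W$. Let $E$ be the exceptional divisor of the blow-up of $o$. It has discrepancy one over $W$, and every nonzero linear form in $a,b,c,z$ has value one. Its center on $X$ is the origin, which is singular.

We show that $E$ is strongly essential. Let $\cO$ be the local ring of its center on a model of $X$. Let $\cO'$ be the localization of $\cO[r]/(r^2-s)$ at the maximal ideal containing $r-1$. This is a local \'etale extension of $\cO$, so it is regular and factorial. By Hensel's lemma the arc $\alpha_E$ extends to $\cO'$. The order along this arc extends $\val_E$ to a valuation with integer values, positive on the maximal ideal of $\cO'$. In particular, any element of $\cO'$ of value one is prime.

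Thus $z$ is prime in $\cO'$. It divides $w^3$, so $c=w/z$ belongs to $\cO'$, and $c$ is prime as well. We have
\[
x_+x_-=c^3z,
\]
and both $x_\pm=c(a\pm rb)$ have value two. Up to units, each of $x_+$ and $x_-$ is therefore a product of two of the four factors $c,c,c,z$. So $c$ divides both of them, and hence divides $x$ and $y$. It follows that $a,b,c\in\cO'$. By faithful flatness $a,b,c\in\cO$, so $\cO$ contains $\cO_{W,o}$. Lemma \ref{discr} gives $\dim\cO=1$. The center of $E$ is a divisor, and is thus maximal in the inverse image of $\Sing X$.

We show that $E$ is not a Nash divisor. With $a_\pm=a\pm rb$ we have
\[
\widehat\cO_{W,o}=k[[a_+,a_-,c,z]]/(a_+a_--cz).
\]
The lift of $\alpha_E$ is given by four series $a_+(t),a_-(t),c(t),z(t)\in K[[t]]$ of order one, for some field $K$. Multiply $a_+(t)$ and $c(t)$ by $1+\lambda/t$, and keep the other two series. This defines a local homomorphism $\widehat\cO_{W,o}\to K[[\lambda,t]]$, and so a morphism $\Spec K[[\lambda]]\to X_\infty$. Its special point is $\alpha_E$. Along its generic arc both $z$ and $w$ have order one. That arc has origin in $\{z=w=0\}\subset\Sing X$, and differs from $\alpha_E$ because $\val_E(w)=2$. $\Box$

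\medskip

By \cite{FP} there is no such example of smaller dimension. The next example adapts the threefolds of Johnson and Koll\'ar \cite{JK}, together with their argument, so that the discriminant of a projection becomes a monomial.

\begin{The}\label{wild}
Let $k$ have characteristic $p>0$, and let $X\subset\A^4$ be defined by $xy=f(z,u)$, where
\[
f=(1+u)z^2+u^{3p}\quad\mbox{if $p$ is odd},\qquad f=z^2+u^3z+u^5\quad\mbox{if }p=2.
\]
A coordinate projection $X\to\A^3$ is finite, and \'etale outside a coordinate plane. The variety $X$ has a resolution, and its Nash map is not surjective.
\end{The}

{\em Proof.} If $p$ is odd, $f$ is monic in $u$ and $\partial f/\partial u=z^2$. If $p=2$, it is monic in $z$ and $\partial f/\partial z=u^3$. This gives the projection, and shows that the origin is the only singular point.

Put $f_j=u^{-2j}f(u^jz,u)$, and let $X_j$ be the hypersurface $xy=f_j$, for $j$ from $0$ up to the first index at which $X_j$ is smooth at the origin. Before that index the tangent cone of $X_j$ is $xy=z^2$. The blow-up of the origin is then smooth along its exceptional divisor, except possibly at the origin of the chart $X_{j+1}$. So $X$ is resolved by blow-ups of isolated double points. The polynomials $f$ and $f_1$ are primitive and quadratic in $z$ over $k[u]$, and their roots have non-integral $u$-adic order. Hence they are irreducible, and Lemma \ref{discr} applies to both $X$ and $X_1$.

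Let $E$ be the exceptional divisor of the blow-up of the origin of $X_1$. Its discrepancy is one over $X_1$ and two over $X$. The coordinates $x,y,z,u$ of $X$ have values $2,2,2,1$. Suppose that the center $\xi$ of $E$ on a model $Y$ is not a maximal point of $B_Y$. By Lemma \ref{discr}, $\xi$ has codimension two and lies on a prime divisor mapping to the origin. A local equation of this divisor divides $x,y,z,u$ in $\cO_{Y,\xi}$. Since $u$ has value one, it is prime, so $u$ divides $x,y,z$. Then $\cO_{Y,\xi}$ contains the local ring of $X_1$ at the origin, and Lemma \ref{discr} says that $\xi$ has codimension one. This contradiction shows that $E$ is strongly essential.

Write $\alpha_E=(x(t),y(t),z(t),u(t))$, with coefficients in a field $K$. The series $f(z(t)+\lambda t,u(t))$ is divisible by $t^2$, and has order four when $\lambda=0$. By Weierstrass preparation it equals
\[
\epsilon(\lambda,t)\,t^2(t+r_1)(t+r_2),
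\]
where $\epsilon$ is a unit of $K[[\lambda,t]]$, and $r_1,r_2$ lie in the maximal ideal of a discrete valuation ring $V$ dominating $K[[\lambda]]$. The four series
\[
\Bigl(1+\frac{r_1}{t}\Bigr)x(t),\qquad
\frac{\epsilon(\lambda,t)}{\epsilon(0,t)}\Bigl(1+\frac{r_2}{t}\Bigr)y(t),\qquad
z(t)+\lambda t,\qquad u(t)
\]
belong to $tV[[t]]$ and satisfy the equation of $X$. They define a morphism $\Spec V\to\pi_X^{-1}(\Sing X)$ with special point $\alpha_E$. Along its generic arc $z$ has order one, whereas $\val_E(z)=2$. So $E$ is not a Nash divisor. $\Box$

\end{document}
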